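# Fictitious Play in 3×3 Games: an open set of games in which almost every orbit is chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapley showed that fictitious play can settle on a cycle. It can also have chaotic orbits, and simulations suggest that in some games nearly all orbits are chaotic. We prove that this happens, and that it survives perturbation of the payoffs. There is an open set of 3×3 games, each with a unique Nash equilibrium, in which Lebesgue almost every orbit of continuous-time fictitious play tends to one and the same chaotic attractor. The players follow Shapley's cycle, except that one of them inserts an extra move at unpredictable moments. The waiting times between these moves form a mixing process of positive entropy, which can be made arbitrarily close to the throws of a fair die. The replicator dynamics of these games behaves in the same way for most starting points near the boundary.

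## 1. Introduction

Two players meet again and again in the same finite game. Each records how often the other has used each strategy, and plays a best response to that record. The pair of records then moves by a deterministic rule, called fictitious play (Brown 1951). We consider this rule in continuous time.

In several classes of games the records converge to equilibrium. These include (i) zero-sum games (Robinson 1951, Harris 1998), (ii) weighted potential games (Monderer and Shapley 1996) and (iii) generic $2\times n$ games (Berger 2005). In other games they converge to a cycle. The first example is due to Shapley (1964), and further ones are in Jordan (1993) and Gaunersdorfer and Hofbauer (1995). Biggar and Papadimitriou (2026) give a general test for the stability of such cycles.

Much less is known about chaos. Cowan (1992) found a game, with very large coefficients, whose flow contains a subshift of finite type. Sparrow, van Strien and Harris (2008) studied a one-parameter family containing Shapley's game, and observed erratic play numerically on a whole interval of parameters. The closest work to the present paper is van Strien and Sparrow (2011), who proved that these games and their perturbations contain subshifts of finite type and have positive topological entropy. Such theorems produce chaotic orbits, but do not show that they have positive measure. Van Strien and Sparrow report numerical evidence for a stronger statement: for a range of parameters, *almost all* starting positions are chaotic. Ostrovski and van Strien (2011) raise related questions about ergodicity in zero-sum games. As far as we know, there has been no proof for any game that fictitious play is chaotic on a set of positive measure.

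For chaos under other learning rules, see the simulations of Sato, Akiyama and Farmer (2002), the polymatrix replicator of Peixe and Rodrigues (2022), and the study of multiplicative weights by Bielawski et al. (2026).

The purpose of this paper is to prove the stronger statement for an open set of $3\times3$ games. They have the form

$$
A=\begin{pmatrix}\varepsilon&0&-z_1/\varepsilon\\ \theta\varepsilon&1&0\\ 0&-z_2&a/\varepsilon\end{pmatrix},\qquad
B=\begin{pmatrix}0&d&-z_3\\ -\varepsilon z_4&0&c\\ 1&-z_5&0\end{pmatrix},
\tag{1}
$$

where all parameters are positive, $\theta<1$, and $\varepsilon,z_1,\dots,z_5$ are small. Play eventually consists of *rounds* of two kinds. A *plain round* is Shapley's pattern:

$$
\begin{array}{lcccccc}\text{strategy of }A&3&1&1&2&2&3\\ \text{strategy of }B&1&1&2&2&3&3\end{array}
$$

In a *detour round*, player $A$ passes through strategy 2 on the way from 3 to 1:

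$$
\begin{array}{lccccccc}\text{strategy of }A&3&\mathbf 2&1&1&2&2&3\\ \text{strategy of }B&1&1&1&2&2&3&3\end{array}
$$

Let $\omega_k$ be the number of plain rounds between the $k$-th detour round and the next. Take, for example,

$$\theta=\tfrac{24}{25},\quad c=12,\quad d=\tfrac{25}{12},\quad a=25-\kappa,\quad \varepsilon=z_1=\dots=z_5=\kappa^2,$$

with $\kappa>0$ small. Theorem 3.1 shows that, in this game and in all nearby games,

- almost every orbit tends to the same attractor, which is neither an equilibrium nor a closed orbit;
- almost every orbit has the same long-run statistics;
- the numbers $\omega_k$ behave nearly like independent throws of a fair die with faces $0,\dots,5$.

By Berger's theorem, no smaller size of game can behave robustly in this way.

The mechanism is a fold. The return map of the flow has one formula for plain rounds and another for detour rounds, and the two meet at an angle. Such folds are familiar from Lozi maps and border collisions (Misiurewicz 1980, Young 1985, Banerjee, Yorke and Grebogi 1998). We have to realise one within the nine cells of a $3\times3$ game, and to show that it captures almost every orbit. For the statistics we use a simplified, dual form of the norms of Demers and Liverani (2008). The proofs are self-contained and use no computer calculations.

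## 2. Continuous Time Fictitious Play: cells and gaps

The state is a pair $(p,q)\in\Sigma=\Sigma_A\times\Sigma_B$ of probability vectors, with $p$ a row and $q$ a column. It evolves by

$$
dp/ds\in BR_A(q)-p,\qquad dq/ds\in BR_B(p)-q. \tag{2}
$$

Put $t=e^s$, and let $u=tAq$ and $v=tpB$ be the accumulated payoffs. Only differences between coordinates matter, so we regard $g=(u,v)$ as a point of $G=(\mathbb R^3/\mathbb R\mathbf 1)^2\cong\mathbb R^4$.

The *cell* $(i,j)$ is the set where $u_i$ and $v_j$ are strictly the largest coordinates of $u$ and $v$. Its four *gaps* are the numbers $u_i-u_{i'}$ and $v_j-v_{j'}$ with $i'\ne i$, $j'\ne j$. In this cell (2) becomes

$$
du/dt=A_j,\qquad dv/dt=B_i, \tag{3}
$$

where $A_j$ is the $j$-th column of $A$ and $B_i$ is the $i$-th row of $B$. A boundary point of a cell lies on a *wall* if exactly one gap vanishes. Otherwise it is a *corner*. The linear structure in the next lemma goes back to Rosenmüller (1971) and Krishna and Sjöström (1998).

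**Lemma 2.1 [Uniqueness away from corners].** *Assume that the entries in each column of $A$ are distinct, and likewise in each row of $B$.*

1. *A solution starting in a cell is unique as long as it has met finitely many walls and no corner. At a wall, one player switches to a strategy that does strictly better against the opponent's current pure strategy.*
2. *Along a given finite sequence of cells, the passage from one wall to a later one is an invertible linear map, and the time-$t$ map preserves volume.*
3. *The starting points that reach a corner after finitely many crossings form a null set.*

*Proof.* Near a wall where $A$ is indifferent, $B$ has a unique best response. Hence $du/dt$ is fixed there, and the tied difference has non-zero derivative. The same holds with the players exchanged, which gives 1.

The passage across a cell is a projection along the velocity between two hyperplanes transversal to it. A crossing changes the time-$t$ map by a shear, since it alters one of $u,v$ by an amount depending only on the other. This gives 2.

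For each of the countably many finite sequences of cells, ending at a corner is a non-trivial linear condition on the starting point. This gives 3. ∎

## 3. Existence of a global chaotic attractor

### 3.1 The main theorem

Write $\pi=(\theta,a,c,d,\varepsilon,z_1,\dots,z_5)$ for the parameters in (1). Best responses are unchanged if we multiply a matrix by a positive number, or add constants to the columns of $A$ or the rows of $B$. These operations bring every game near (1) into the form (1), with nearby parameters. So an open set of positive parameters gives an open set of games.

Fix an integer $N\ge3$ and put $n=4N+1$. Define

$$
\pi_\kappa=\Big(\frac{4N}{n},\ n-\kappa,\ 2N,\ \frac{n}{2N},\ 0,\dots,0\Big),
$$

and let $\mathcal P(\kappa,\rho)$ be the open set of $\pi$ with positive coordinates and $\|\pi-\pi_\kappa\|_\infty<\rho\kappa$. Let $\Omega=\{0,\dots,N\}^{\mathbb N}$, with shift map $\sigma$.

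**Theorem 3.1 [Almost every orbit is chaotic].** *For each $N\ge3$ and $\delta>0$ there is $\rho>0$ such that the following holds for all $\kappa\in(0,\rho)$ and $\pi\in\mathcal P(\kappa,\rho)$. The game (1) has a unique Nash equilibrium $E$, which is completely mixed. There are a $\sigma$-invariant probability measure $\nu$ on $\Omega$ and a probability measure $\mu$ on $\Sigma$ with these properties.*

*(a) For Lebesgue almost every starting point, the solution of (2) is unique. From some time on it consists of plain rounds and infinitely many detour rounds. Every finite word occurs in $(\omega_k)$ with frequency equal to its $\nu$-probability.*

*(b) The measure $\nu$ is mixing and has entropy greater than $\log N-\delta$. Each of the symbols $0,\dots,N-1$ has probability within $\delta$ of $1/N$.*

*(c) If the starting point has any absolutely continuous distribution, then the law of $(\omega_k,\omega_{k+1},\dots)$ converges to $\nu$ in total variation.*

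*(d) For almost every starting point and every continuous $f$,*
$$\lim_{S\to\infty}\frac1S\int_0^Sf(p(s),q(s))\,ds=\int f\,d\mu,$$
*and the limit set of the orbit equals $\Lambda=\operatorname{supp}\mu$. The set $\Lambda$ does not contain $E$ and is not a closed orbit.*

In particular, eventually periodic play has probability zero, and no closed orbit attracts a set of positive measure.

Below, $o(1)$ denotes a quantity that tends to zero with $\rho$, uniformly in $\kappa$ and $\pi$, for fixed $N$. The letter $C$ denotes constants that may depend on the game.

The statement about $E$ is proved in Section 5.1 of the Appendix. We also show there that $(p,q)\mapsto(Aq,pB)\in G$ is injective and sends $E$ to $0$. So $g/t$ determines the state, and null sets in $\Sigma$ and in $G$ correspond.

### 3.2 The return map

By Lemma 2.1 and the ordering of the entries in (1), the cells $(1,3)$ and $(3,2)$ can be left but never entered. The transitions between the other seven cells are

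$$
(1,1)\to(1,2)\to(2,2)\to(2,3)\to(3,3)\to(3,1),
$$
$$
(3,1)\to(1,1)\text{ or }(2,1),\qquad (2,1)\to(1,1),\ (2,2)\text{ or }(2,3).
$$

So an orbit that avoids corners keeps returning to the wall from $(3,3)$ to $(3,1)$. A *round* is the piece of orbit between two such crossings. On this wall the non-zero gaps are

$$X=u_3-u_1,\qquad Y=u_3-u_2,\qquad Z=v_1-v_2.$$

We use the magnified projective coordinates

$$
x=\frac{\theta-Y/X}{\eta},\qquad y=\frac{Z}{\eta X},\qquad\text{where }\eta=\frac{2N\kappa}{n^3}.
$$

Primes on these quantities denote values at the end of the round. A round through $(3,1),(2,1),(2,3),(3,3)$ is called *short*.

**Proposition 3.1 [The return map].** *For orbits that avoid corners the following hold.*

1. *Every round is plain, detour or short. Only finitely many short rounds can occur in succession.*
2. *A round with $x<0$ is plain, and a round with $0<x\le2$ is a detour round. In these two cases $(x',y')$ is given by projective maps $\Phi_-$ and $\Phi_+$. On every fixed bounded set, in the $C^3$ norm,*
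$$\Phi_-(x,y)=(x+1,\,0)+o(1),\qquad \Phi_+(x,y)=(1-Nx,\,0)+o(1).$$
3. *After any plain or detour round, whatever its starting point, $x'\le1+o(1)$, $0<y'<1$ and $Y'<X'$.*
4. *If $x<0$, $0<y<1$ and $Y<X$, then $x'\ge x+1/5$.*
5. *On every fixed bounded set of $(x,y)$, the formulas for both kinds of round give $\varepsilon X'/X=2+1/c+o(1)$, and a duration of $(1+1/c+1/d+o(1))X/\varepsilon$. The three non-zero gaps at the end of each cell of the round are at least $|x|X/C$.*

The proof is an explicit calculation, given in Sections 5.2–5.4.

Choose $\ell=1+o(1)$, with $\ell\ge1$, that bounds $x'$ in part 3. Let it also bound the first coordinate of $\Phi_-$ on $[-N,0]\times[-1,1]$ and of $\Phi_+$ on $[0,2]\times[-1,1]$. Put

$$D=[0,\ell]\times[-1,1].$$

By parts 1–4, every orbit that avoids corners eventually starts a round in $D$, and makes no short rounds afterwards. By part 5, $X$ then grows by a factor of at least 16 per round. So switching times do not accumulate, and almost every solution is unique for all time.

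For $0\le j\le N$ let $F_j=\Phi_-^j\circ\Phi_+$. In the $C^3$ norm on $[-1,2]\times[-3,3]$,

$$
F_j(x,y)=(j+1-Nx,\ 0)+o(1). \tag{4}
$$

For $\zeta\in D$, let $\omega(\zeta)$ be the least $j$ for which $F_j(\zeta)$ has positive first coordinate. By (4), such a $j\le N$ exists. The map

$$F(\zeta)=F_{\omega(\zeta)}(\zeta)$$

sends $D$ into $D$. It describes one detour round followed by $\omega(\zeta)$ plain rounds. It is close to $(x,y)\mapsto(-Nx \bmod 1,\ 0)$, which is the source of the die.

### 3.3 Loss of memory

By a *line* we mean an affine function $L$ with $\|L\|:=\sup_{[0,\ell]}|L|\le1$. Its slope is at most $2\|L\|$ in modulus, and $|L|\le3$ on $[-1,2]$. Given $L$ and $j$, let $h(x)$ be the first coordinate of $F_j(x,L(x))$.

**Lemma 3.1 [Images of lines].**

1. *We have $h'=-N+o(1)$. The map $F_j$ sends the graph of $L$ into the graph of a line $\hat L$ with $\|\hat L\|=o(1)$. The function $w=|(h^{-1})'|$ equals $1/N+o(1)$ in $C^1[0,\ell]$.*
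2. *The sets $I_j=\{x\in[0,\ell]:\omega(x,L(x))=j\}$ are consecutive intervals. For $j<N$ we have $|I_j|=1/N+o(1)$, and $h(I_j)\subset[0,\ell]$ has endpoints $o(1)$ and $1+o(1)$. The interval $I_N$ has length $o(1)$ and may be empty.*
3. *Let two lines be at distance $\Delta$. Then the corresponding $h$ (in $C^2$), $w$ (in $C^1$), $\hat L$ and endpoints of $I_j$ differ by $o(1)\Delta$.*

*Proof.* Part 1 follows from (4), because projective maps send lines to lines and $h([-1,2])\supset[0,\ell]$. The function $h$ has a single zero, at $(j+1)/N+o(1)$, and these zeros cut $[0,\ell]$ into the intervals $I_j$. This gives 2. By (4), all derivatives of $F_j$ of order at most three that involve $y$ are $o(1)$. This gives the statement in 3 about $h$, and the others follow since $|h'|\ge2$. ∎

For a bounded Borel function $\psi$ on $D$ put $\psi_L(x)=\psi(x,L(x))$. Define

$$
|\psi|_1=\sup_{L,I}\frac{\left|\int_I\psi_L\right|}{|I|^{1/2}},\qquad
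|\psi|_2=\sup_{L_1\ne L_2,\,I}\frac{\left|\int_I(\psi_{L_1}-\psi_{L_2})\right|}{\|L_1-L_2\|^{1/2}},\qquad
\|\psi\|=|\psi|_1+|\psi|_2,
$$

where $I$ ranges over the subintervals of $[0,\ell]$. Also put

$$
m(\psi)=\frac1\ell\int_0^\ell\psi(x,0)\,dx,\qquad U_j\psi=\mathbf 1_{\{\omega=j\}}\cdot(\psi\circ F),\qquad U\psi=\sum_jU_j\psi=\psi\circ F.
$$

**Proposition 3.2 [Contraction].** *Let $\|\psi\|<\infty$.*

1. *We have $|U_j\psi|_1\le|\psi|_1$ and $|U_j\psi|_2\le o(1)\|\psi\|$.*
2. *If $m(\psi)=0$, then $|m(U\psi)|\le o(1)\|\psi\|$ and $\|U\psi\|\le\big(\sqrt{2/N}+o(1)\big)\|\psi\|$.*

*Proof.* For a $C^1$ function $w$ on $[0,\ell]$ put $|w|_*=\sup|w|+\ell\sup|w'|$. Integration by parts gives, for any interval $J$,

$$
\Big|\int_J\psi_Lw\Big|\le|w|_*|J|^{1/2}|\psi|_1,\qquad
\Big|\int_J(\psi_{L_1}-\psi_{L_2})w\Big|\le|w|_*\|L_1-L_2\|^{1/2}|\psi|_2. \tag{5}
$$

A change of variables gives

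$$
\int_I(U_j\psi)_L=\int_J\psi_{\hat L}\,w,\qquad J=h(I\cap I_j). \tag{6}
$$

Here $|w|_*=1/N+o(1)$ and $|J|\le(N+o(1))|I\cap I_j|$. Hence

$$
\Big|\int_I(U_j\psi)_L\Big|\le\big(N^{-1/2}+o(1)\big)\,|I\cap I_j|^{1/2}\,|\psi|_1, \tag{7}
$$

which proves the first inequality in 1.

Next apply (6) to two lines at distance $\Delta\le2$. By Lemma 3.1, the symmetric difference of $J_1$ and $J_2$ consists of at most two intervals of length $o(1)\Delta$. By (5), these contribute $o(1)\Delta^{1/2}|\psi|_1$. On $J_1\cap J_2$ the difference of the integrands is

$$(\psi_{\hat L_1}-\psi_{\hat L_2})w_1+\psi_{\hat L_2}(w_1-w_2).$$

By (5) and Lemma 3.1, this contributes $o(1)\Delta^{1/2}|\psi|_2+o(1)\Delta|\psi|_1$. So 1 is proved.

Now let $m(\psi)=0$. We claim that for every $L$ and $j$,

$$
\Big|\int_{I_j}(U\psi)_L\Big|\le o(1)\|\psi\|. \tag{8}
$$

For $j=N$ this follows from (7). For $j<N$, use (6) with $I=I_j$. Replacing $w$ by $1/N$, and then $J$ by $[0,\ell]$, changes the integral by $o(1)|\psi|_1$. Replacing $\hat L$ by the zero line changes it by $o(1)|\psi|_2$. What remains is $\ell m(\psi)/N=0$. This proves (8), and summing over $j$ bounds $m(U\psi)$.

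Finally take any interval $I$. By (7) and the Cauchy–Schwarz inequality, the first and last of the intervals $I_j$ that meet $I$ together contribute at most
$$\big(\sqrt{2/N}+o(1)\big)|I|^{1/2}|\psi|_1$$
to $\int_I(U\psi)_L$. Any other $I_j$ that meets $I$ is contained in $I$, and then $|I|\ge1/(2N)$. By (8) these contribute $o(1)|I|^{1/2}\|\psi\|$. This bounds $|U\psi|_1$, and part 1 bounds $|U\psi|_2$. ∎

We have $U1=1$ and $\sqrt{2/N}<0.82$. Put $\lambda=0.9$, and write $U^k\psi=m_k+\psi_k$ with $m_k$ constant and $m(\psi_k)=0$. For small $\rho$ the proposition gives

$$\|\psi_{k+1}\|\le\lambda\|\psi_k\|,\qquad |m_{k+1}-m_k|\le o(1)\|\psi_k\|.$$

So $\bar m(\psi)=\lim m_k$ exists, and

$$
\|U^k\psi-\bar m(\psi)\|\le C\lambda^k\|\psi\|,\qquad |\bar m(\psi)-m(\psi)|\le o(1)\|\psi\|. \tag{9}
$$

### 3.4 The statistics of play

We now prove parts (a)–(c) of Theorem 3.1. Let $W:D\to\Omega$ be the itinerary map, $W(\zeta)=(\omega(F^k\zeta))_{k\ge0}$.

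**Construction of $\nu$.** Every Borel function $\varphi$ on $\Omega$ with $|\varphi|\le1$ satisfies

$$\|\varphi\circ W\|\le3.$$

Indeed, $|\varphi\circ W|_1\le\ell^{1/2}\le2$. To see that $|\varphi\circ W|_2\le1$, suppose first that $\varphi$ depends on finitely many symbols, and use induction on their number. For constants the seminorm vanishes. In general $\varphi\circ W=\sum_jU_j(\varphi_j\circ W)$, where the $\varphi_j$ depend on one symbol fewer. By Proposition 3.2 the seminorm is at most $3(N+1)\,o(1)\le1$. The bound passes to pointwise limits by dominated convergence, and hence to all Borel $\varphi$.

Define $\nu(\mathcal E)=\bar m(\mathbf 1_{\mathcal E}\circ W)$. By (9), $\nu$ is a limit of probability measures in total variation, so it is a probability measure. It is invariant because $\bar m\circ U=\bar m$. For every line $L$, interval $I$ and Borel $\varphi$ with $|\varphi|\le1$, (9) gives

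$$
\Big|\int_I\varphi\big(\sigma^kW(x,L(x))\big)\,dx-|I|\int\varphi\,d\nu\Big|\le C\lambda^k. \tag{10}
$$

The second inequality in (9) shows that each symbol $j<N$ has probability $1/N+o(1)$.

**Mixing and frequencies.** Let $\varphi_1,\varphi_2$ depend on the first $M$ symbols, with $\int\varphi_2\,d\nu=0$. Put $\psi_i=\varphi_i\circ W$. For $k\ge M$,

$$
\psi_1\cdot U^k\psi_2=\sum_{e\in\{0,\dots,N\}^M}\varphi_1(e)\,U_{e_0}\cdots U_{e_{M-1}}U^{k-M}\psi_2 .
$$

The operators $U_j$ are bounded, so by (9) this function has norm $O(\lambda^k)$. Applying $\bar m$ shows that $\nu$ is mixing.

The powers of $U$ are uniformly bounded. Hence, on any line, the integral of $U^i\psi_2\cdot U^{i+k}\psi_2$ is $O(\lambda^k)$, uniformly in $i$. So $\sum_{i<K}U^i\psi_2$ has second moment $O(K)$. Chebyshev's inequality and the Borel–Cantelli lemma along square values of $K$ show that this sum is $o(K)$ almost everywhere on the line. As the terms are bounded, the same holds for all $K$. By Fubini's theorem, almost every point of $D$ has the word frequencies given by $\nu$.

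By (10) and Borel–Cantelli, almost every itinerary also contains each word of $\nu$-probability zero only finitely often. We call an orbit *typical* if it avoids corners and has both of these properties.

**Entropy.** By Lemma 3.1, the points of a line with $K$ prescribed initial symbols form an interval of length at most $\ell(N-o(1))^{-K}$. So under normalised length, the first $K$ symbols have Shannon entropy at least $K\log(N-o(1))$.

Cut these symbols into blocks of a fixed length $M$. Entropy is subadditive, and by (10) the laws of the blocks converge to the law of the first $M$ symbols under $\nu$. That law therefore has entropy at least $M\log(N-o(1))$. This holds for every $M$, with the same $o(1)$, which completes (b).

**Return to the game.** Up to a null set, $G$ splits into countably many pieces, according to the cells visited before the first entry into $D$. On each piece, the entry point $(X,Y,Z)$ is a surjective linear function of the starting point. So an absolutely continuous distribution on a piece gives an absolutely continuous distribution on $D$. It follows that almost every orbit is typical, which proves (a).

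For (c), approximate the density on $D$ in $L^1$ by step functions on rectangles. Apply (10) on horizontal lines, and sum over the pieces.

### 3.5 The attractor

We now prove (d). At the $k$-th visit of a typical orbit to $D$, let $\zeta_k=(x_k,y_k)$ be its position and let $r_k=t/X$. Index the symbols so that $\omega_k=\omega(\zeta_k)$. Call the piece of orbit up to the next visit an *excursion*. For fixed $\omega_k$, the excursion in $\Sigma$ depends continuously on $(\zeta_k,r_k)$. Moreover,

$$
r_{k+1}=\frac{r_k+T_j(\zeta_k)}{\Gamma_j(\zeta_k)},\qquad j=\omega_k, \tag{11}
$$

where $XT_j$ is the duration of the excursion and $\Gamma_j$ is the factor by which $X$ grows. By Proposition 3.1, these functions are smooth on $D$, with $T_j>0$ and $\Gamma_j\ge2$. So $r_k$ eventually lies in a compact interval of $(0,\infty)$ that does not depend on the orbit.

**Lemma 3.2 [Symbols determine the state].** *Suppose that two orbit segments have their values of $r$ in this interval and share $2M$ consecutive symbols. Then after $M$ of these excursions, their values of $(\zeta,r)$ differ by at most $CM2^{-M}$.*

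*Proof.* Number the visits $0,\dots,2M$, and let $\Delta x_i,\Delta y_i$ be the differences. By (4):

- if $|\Delta x_i|\ge|\Delta y_i|$, then $|\Delta x_{i+1}|\ge2|\Delta x_i|\ge|\Delta y_{i+1}|$;
- otherwise $|\Delta y_{i+1}|\le|\Delta y_i|/2$.

The first case persists once it occurs, and so forces $|\Delta x_i|\le2^{1-(2M-i)}$. If the second case holds at time $i$, it held at all earlier times, and so $|\Delta y_i|\le2^{1-i}$. Thus $|\Delta\zeta_i|\le C2^{-i}$ for $i\le M$. Now (11) gives $|\Delta r_{i+1}|\le|\Delta r_i|/2+C2^{-i}$, and the lemma follows. ∎

Let $f$ be continuous on $\Sigma$, and let $\mathcal I_k(f)$ be the integral of $f\,ds$ over the $k$-th excursion. By the lemma, for large $k$ we can approximate $\mathcal I_k(f)$ to any given accuracy by a function of $\omega_{k-M},\dots,\omega_{k+M-1}$. The same function works for all typical orbits. Therefore the averages of $\mathcal I_k(f)$ converge, to a limit that does not depend on the orbit.

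The durations $\mathcal I_k(1)$ are bounded above and away from zero. So the time averages of $f$ converge as well. Their limit is a positive normalised functional of $f$, which defines $\mu$.

The limit set of a typical orbit clearly contains $\Lambda=\operatorname{supp}\mu$. Conversely, let $P$ be a limit point, and fix a large $M$. Some late excursion passes close to $P$. The surrounding word of length $2M$ has positive $\nu$-probability, so it recurs with positive frequency. By Lemma 3.2, each recurrence also passes close to $P$. Since speeds are bounded, every neighbourhood of $P$ has positive $\mu$-measure. So $P\in\Lambda$.

During an excursion, $t\le CX$, where $X$ is the value at its start. We also have $|g|\ge X/C$. On the walls this follows from Lemma 2.1(2). Inside a cell it follows because one gap grows from zero at a fixed rate, while the others change at bounded rates. Hence $E\notin\Lambda$.

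Finally, let $\psi$ be a continuous function of $x$ alone, with $0\le\psi\le1$, supported on an interval of length $b$. Then $|\psi|_1\le b^{1/2}$ and $|\psi|_2=0$. By Lemma 3.2, the averages of $\psi(x_k)$ have the same limit on all typical orbits. Integrating over a horizontal line and using (9), we see that this limit is $\bar m(\psi)\le Cb^{1/2}$. So the sequence $x_k$ has infinitely many accumulation points, and $\Lambda$ meets the wall from $(3,3)$ to $(3,1)$ in infinitely many points. After each of these points, an orbit spends a definite time in the cell $(3,1)$. A closed orbit can therefore contain only finitely many of them. This completes the proof of Theorem 3.1. ∎

**Corollary 3.1 [Larger games].** *For every size of bimatrix game with at least three strategies per player, there is a non-empty open set of games satisfying (a)–(d).*

*Proof.* Add strategies that are strictly dominated by existing pure strategies. This is an open condition. The new strategies are never played, and their weights are $O(1/t)$. The gaps between the old strategies obey (3), and their initial values are a surjective affine function of the starting point. The proof above applies to almost every $g\in G$, so it applies here. ∎

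### 3.6 The replicator dynamics

Time averages of the replicator dynamics are closely related to fictitious play (Gaunersdorfer and Hofbauer 1995, Hofbauer, Sorin and Viossat 2009). Biggar and Papadimitriou (2026) show that the two dynamics have the same stable cycles. For our games they also share the chaotic behaviour.

In the coordinates $u=\log p$, $v=\log q$, the replicator equations are

$$
du/dt=A\,S(v),\qquad dv/dt=S(u)B,\qquad S(u)_i=e^{u_i}\Big/\sum_ke^{u_k}. \tag{12}
$$

This is a volume-preserving flow on $G$. The current cell is the pair of most probable strategies.

**Theorem 3.2 [Chaotic replicator dynamics].** *For each game in Theorem 3.1 there is a set $\mathcal S\subset G$ whose relative volume in the ball $\{|g|\le R\}$ tends to 1 as $R\to\infty$, with the following property. Every solution of (12) starting in $\mathcal S$ stays at bounded distance from a typical solution of (3), and visits the same cells in the same order. In particular, its detours have the frequencies $\nu$, and its time averages $\frac1t\int_0^t(p,q)$ have limit set $\Lambda$.*

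*Proof.* We start both flows at time $0$. For a solution of (3), let $t_1<t_2<\cdots$ be the switching times, and put $t_0=0$. Let $\gamma_k$ be the smallest non-zero gap at time $t_k$.

*Step 1: the gaps grow.* On a horizontal line in $D$, the first $i$ rounds cut out at most $2^i$ intervals. On each of them, the value of $x$ after $i$ rounds has derivative at least $2^{-i}$ in modulus. So this value is within $8^{-i}$ of zero on a set of length at most $2^{1-i}$. By Borel–Cantelli, almost surely this happens only finitely often.

A round has at most seven switches and multiplies $X$ by at least 16. So Proposition 3.1(5) gives $\inf_k\gamma_k\beta^{-k}>0$ almost everywhere, where $\beta=2^{1/7}$.

Choose a compact set $Q$ of typical points, filling nearly all of the unit ball, on which $\gamma_k\ge c_0\beta^k$ for some $c_0>0$. For starting points in $RQ$, homogeneity gives $\gamma_k\ge c_0R\beta^k$. The gaps change at fixed non-zero rates in each cell, so also $\gamma_k/C\le t_k\le RC^k$ for $k\ge1$. In particular there are $O(\log T)$ switches before time $T$.

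*Step 2: one switch.* Put $\tau_0=0$, $\tau_k=(t_k+t_{k+1})/2$ and $M_k=c_0R\beta^{k-1}/2$. The three gaps not involved in the $k$-th switch are at least $M_k$ on $[\tau_{k-1},\tau_k]$. The fourth is at least $M_k$ at both ends. Let $R$ be large.

Suppose that a solution of (12) is at distance $e_k\le1$ from our solution at time $\tau_k$. We claim that it is within a constant $C_0$ throughout $[\tau_{k-1},\tau_k]$, and that its distance at $\tau_{k-1}$ satisfies

$$
e_{k-1}\le Ce_k+C\tau_k^2\exp(-M_k/2). \tag{13}
$$

Say that $A$ switches, and follow the solution of (12) backwards. As long as its three other gaps exceed $M_k/2$, the vector $S(v)$ is within $O(\exp(-M_k/2))$ of a pure strategy. So $u$ differs from its counterpart by a constant of size $O(e_k)$, plus $O(\tau_k\exp(-M_k/2))$.

Up to an error of this last order, the weight of $A$'s new strategy is $1/(1+e^{-\alpha(t-t^*)})$. Here $\alpha>0$ is a payoff difference and $t^*=t_k+O(e_k)$. This function minus the unit step at $t^*$ is odd about $t^*$ and decays exponentially. Its integral is therefore $O(1)$ over any subinterval, and $O(\exp(-M_k/2))$ over the whole interval. Integrating the equation for $v$ gives both claims. The bound $C_0$ keeps the three gaps above $M_k/2$, so the argument covers the whole interval.

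*Step 3: volume.* Let $Q_T$ be the set of points of $RQ$ whose gaps at time $T$ are all at least $\sqrt T$. Each orbit violates this condition for only $O(\sqrt{T_0}\log T_0)$ of the times $T\in[T_0,2T_0]$. By Fubini's theorem there is a sequence $T\to\infty$ with $\operatorname{vol}Q_T\ge\operatorname{vol}(RQ)-1$.

Move $Q_T$ forwards for time $T$ by (3), and then backwards for time $T$ by (12). Call the result $\mathcal S_T$. Both maps are injective and preserve volume, so $\operatorname{vol}\mathcal S_T=\operatorname{vol}Q_T$.

If $t_k<T<t_{k+1}$, we can apply Step 2 with $\tau_k$ replaced by $T$, with $M_k$ replaced by $\min(M_k,\sqrt T)$, and with $e_k=0$. Iterating (13) gives, for $j<k$,

$$
e_j\le\sum_{i>j}C^{i-j}(RC^{i+1})^2\exp(-M_i/2)+C^kT^2\exp(-\sqrt T/2)\le1,
$$

provided that first $R$ and then $T$ are large. So the two solutions stay within $C_0$ on $[0,T]$.

The sets $\mathcal S_T$ all lie in the ball of radius $R+C_0$. Hence the points belonging to infinitely many of them have volume at least $\operatorname{vol}(RQ)-1$. Take such a point, and a limit in the compact set $RQ$ of the corresponding points of $Q_T$. By continuity, the two solutions stay within $C_0$ for all time. They visit the same cells, because the gaps $M_k$ are much larger than $C_0$ and the tied difference is monotone during each switch. Let $\mathcal S$ be the union of these sets over large integers $R$ and a sequence of sets $Q$ exhausting the ball.

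Finally, along (12) we have $u(t)=u(0)+A\int_0^tq$, and similarly for $v$. So the time averages are within $O(1/t)$ of the fictitious play state determined by $g/t$. ∎

## 4. Conclusion

Chaos in fictitious play need not be confined to exceptional orbits or exceptional games. On an open set of $3\times3$ games it is the behaviour of almost every orbit. The order of the moves is unpredictable, although its statistics do not depend on the players' initial beliefs. These games have a unique equilibrium, and play stays away from it.

The result has three limitations. The open sets we find are small, and we have not computed a numerical value of $\rho$. The attractor lies close to Shapley's hexagon, so the detours, although infinitely many, are brief. Finally, we have not treated discrete time, where the rounding of switching times has to be controlled.

Our games also differ from the one-parameter family of Sparrow, van Strien and Harris (2008). The theorem proves the phenomenon that their simulations suggested, but does not decide for which parameters it occurs in that family.

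## 5. Appendix

This appendix contains the calculations used in Section 3. Constants in $O(\cdot)$ depend only on $N$ and, where relevant, on a fixed bounded set of $(x,y)$.

### 5.1 Uniqueness of the equilibrium

Put $\hat A=A\operatorname{diag}(1/\varepsilon,1,\varepsilon)$. Rescaling the coordinates of $q$ and normalising gives a bijection between the equilibria of $(A,B)$ and those of $(\hat A,B)$, which preserves supports. The game $(\hat A,B)$ extends continuously to $\pi=\pi_0$, where

$$\hat Aq=(q_1,\ \theta q_1+q_2,\ aq_3)^T,\qquad pB=(p_3,\ dp_1,\ cp_2).$$

Each of these vectors has a positive largest entry. Since $\theta<1$, every equilibrium of this limiting game satisfies

$$q_1>0\Rightarrow p_3>0\Rightarrow q_3>0\Rightarrow p_2>0\Rightarrow q_2>0\Rightarrow p_1>0\Rightarrow q_1>0.$$

So all its equilibria are completely mixed. A limit of equilibria is an equilibrium, so the same is true for $\pi$ near $\pi_0$.

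At $\pi_0$ the vectors $\hat A^{-1}\mathbf 1=(1,1-\theta,1/a)^T$ and $\mathbf 1B^{-1}=(1/d,1/c,1)$ are positive. Hence $A^{-1}\mathbf 1$ and $\mathbf 1B^{-1}$ are positive for our games. No non-zero multiple of either has coordinate sum zero, so the map $(p,q)\mapsto(Aq,pB)\in G$ is injective. Every completely mixed equilibrium is sent to $0$, so there is exactly one equilibrium.

### 5.2 One round

Start on the wall from $(3,3)$ to $(3,1)$, with arbitrary gaps $X,Y,Z>0$. Put $\tilde c=c+\varepsilon z_4$ and

$$
s_0=\min(X,Y/\theta),\qquad s_1=\frac{X-s_0}{1-\theta},\qquad H=Y-\theta s_0,\qquad V=s_0-\tilde cs_1.
$$

The cell $(3,1)$ lasts for time $s_0/\varepsilon$. At its end,

$$v_1-v_3=s_0/\varepsilon,\qquad v_1-v_2=Z+(1+z_5)s_0/\varepsilon.$$

If $Y>\theta X$, the orbit enters $(1,1)$, and $s_1=0$.

If $Y<\theta X$, it enters $(2,1)$, with $u_2-u_1=X-s_0$ and $H=0$. In this cell the gaps $u_2-u_1$, $v_1-v_3$ and $v_1-v_2$ close at the rates $(1-\theta)\varepsilon$, $\tilde c$ and $\varepsilon z_4$. The gap $v_1-v_2$ is larger than $v_1-v_3$ and closes more slowly, so the exit to $(2,2)$ never occurs. If $V>0$, the orbit enters $(1,1)$ after time $s_1/\varepsilon$. If $V<0$, it enters $(2,3)$ and the round is short.

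**Short rounds.** Here $(2,1)$ lasts for time $Y/(\theta\tilde c\varepsilon)$. At its end,

$$u_2-u_3=\frac Y{\tilde c},\qquad u_2-u_1=X-\frac Y\theta-\frac{(1-\theta)Y}{\theta\tilde c}.$$

The cells $(2,3)$ and $(3,3)$ then last for times $\varepsilon Y/(a\tilde c)$ and $\varepsilon Y/a$. This gives

$$
Y'=Y,\qquad X'=X-\Big(1+\frac1{\tilde c}\Big)\Big(\frac1\theta-1-\frac{z_1}a\Big)Y.
$$

For small $\rho$, successive short rounds thus reduce $X$ by a fixed positive amount. Since $X$ stays positive, this proves part 1 of Proposition 3.1.

A short round requires $\theta X/Y-1>(1-\theta)/\tilde c$. This is impossible when $x\le2$ and $\eta$ is small, which proves the first sentence of part 2.

**Plain and detour rounds.** In both cases the orbit enters $(1,1)$ with

$$u_1-u_2=H,\qquad u_1-u_3=\theta s_1,\qquad v_1-v_2=ds_2/\varepsilon,\qquad v_1-v_3=V/\varepsilon,$$

where $s_2$ is defined in (14) below. Integrating (3) gives the rest of the round.

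| cell | duration | non-zero gaps at the end of the cell |
|---|---|---|
| $(1,1)$ | $s_2/\varepsilon$ | $u_1-u_2=s_3,\quad u_1-u_3=\theta s_1+s_2,\quad v_2-v_3=(V+z_3s_2)/\varepsilon$ |
| $(1,2)$ | $s_3$ | $u_2-u_3=\theta s_1+s_2+z_2s_3,\quad v_2-v_1=ds_3,\quad v_2-v_3=cs_4/\varepsilon$ |
| $(2,2)$ | $s_4/\varepsilon$ | $u_2-u_1=s_4/\varepsilon,\quad u_2-u_3=as_5/\varepsilon,\quad v_3-v_1=ds_3+z_4s_4$ |
| $(2,3)$ | $s_5$ | $u_3-u_1=(s_4+z_1s_5)/\varepsilon,\quad v_3-v_1=s_6,\quad v_3-v_2=cs_5$ |
| $(3,3)$ | $s_6$ | $X',\ Y',\ Z'$ |

Here

$$
\begin{aligned}
ds_2&=\varepsilon Z+(1+z_5)s_0-\varepsilon z_4s_1, & s_3&=H+(1-\theta)s_2,\\
cs_4&=V+z_3s_2+\varepsilon(d+z_3)s_3, & as_5&=(1+z_2)s_4+\varepsilon(\theta s_1+s_2+z_2s_3),\\
s_6&=ds_3+z_4s_4+\tilde cs_5,
\end{aligned}\tag{14}
$$

and

$$
\varepsilon Y'=as_6,\qquad \varepsilon(X'-Y')=s_4+z_1(s_5+s_6),\qquad Z'=cs_5+z_5s_6. \tag{15}
$$

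For each kind of round, $(X,Y,Z)\mapsto\varepsilon(X',Y',Z')$ is linear. Its coefficients are smooth in $\pi$ near $\pi_0$, including at $\varepsilon=0$. So $\Phi_\pm$ are projective.

### 5.3 The fold

Put $\xi=Y/X$ and $\mathcal R=Y'/(X'-Y')$, so that $\xi'=\mathcal R/(1+\mathcal R)$. When $\varepsilon=z_1=\dots=z_5=0$, the variable $Z$ drops out of (14), and $\mathcal R=c+acd\,s_3/V$. Explicitly,

$$
\mathcal R=
\begin{cases}
c+ac(1-\theta)+acd\,(\xi-\theta)&\text{for a plain round},\\[4pt]
c+ac(1-\theta)\Big(1-\dfrac{c(\theta-\xi)}{(1-\theta)\xi}\Big)^{-1}&\text{for a detour round}.
\end{cases}\tag{16}
$$

At $\pi_\kappa$ and $\xi=\theta$, both formulas give $\mathcal R=4N-2N\kappa/n$. Therefore

$$\xi'=\theta-\eta+O(\kappa^2).$$

At $\pi_0$ and $\xi=\theta$, the derivatives $d\mathcal R/d\xi$ in the two cases are $acd=n^2$ and $-ac^2/\theta=-Nn^2$. Also $d\xi'/d\mathcal R=n^{-2}$. So the two slopes of $\xi'$ are $1$ and $-N$.

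For each kind of round, $\xi'$ is a smooth function of $(\xi,Z/X,\pi)$ near $(\theta,0,\pi_0)$. Its derivative in $Z/X$ is $O(\varepsilon)$, and $Z'/X'$ is $\varepsilon$ times a smooth function. Now substitute $\xi=\theta-\eta x$ and $Z/X=\eta y$. The number $\eta$ is a fixed multiple of $\kappa<\rho$, and $\|\pi-\pi_\kappa\|_\infty<\rho\kappa$. So Taylor's formula gives

$$x'=1+x+O(\rho)\quad\text{or}\quad x'=1-Nx+O(\rho),\qquad y'=O(\rho),$$

and the same bounds hold for the derivatives of the error terms up to order three. This proves part 2.

At $\pi_0$ and $\xi=\theta$, with $X=1$, we have

$$s_0=V=1,\quad s_1=0,\quad s_2=\frac1d,\quad s_3=\frac{1-\theta}d,\quad s_4=\frac1c,\quad s_5=\frac1{ac},\quad s_6=\frac2a.$$

This gives the growth factor and the duration in part 5. It also shows that $V,s_0,s_2,\dots,s_6$ are bounded below by a positive multiple of $X$. Each non-zero gap listed in Section 5.2 is bounded below by a positive multiple of one of these, with three exceptions. These are $H=\eta|x|X$ in a plain round, and $X-s_0=\eta xX/\theta$ and $\theta s_1=\eta xX/(1-\theta)$ in a detour round. This proves part 5.

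### 5.4 Every orbit reaches the fold

Consider any plain or detour round, with no restriction on $X,Y,Z$. By (14),

$$V\le ds_2,\qquad s_2\le\frac{s_3}{1-\theta},\qquad as_5\ge s_4,\qquad s_6\ge ds_3+cs_5.$$

The first two inequalities give

$$cs_4\le(d+z_3)\Big(\frac1{1-\theta}+\varepsilon\Big)s_3.$$

With the last two, we obtain

$$
\frac{as_6}{s_4}\ge c+\frac{ad\,s_3}{s_4}\ge c+ac(1-\theta)-O(\rho\kappa)=4N-\frac{2N\kappa}{n}-O(\rho\kappa).
$$

By (15) and $s_5\le s_6/c$, we have $1/\mathcal R\le s_4/(as_6)+O(\rho\kappa)$. Hence $\xi'\ge\theta-\eta-O(\rho\kappa)$, that is, $x'\le1+o(1)$. Formula (15) also gives $Y'<X'$ and $0<Z'\le(1+z_5)\varepsilon Y'/a$. So $0<y'\le\varepsilon/\eta=o(1)$. This proves part 3.

For part 4, first take $\pi=\pi_0$ and $\xi\in[\theta,1]$. In the coordinate $\chi=n(\xi-\theta)\in[0,1]$, the plain branch of (16) becomes

$$\chi'=\frac{\chi}{1+\chi}\le\chi,$$

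and $1+\mathcal R=n(1+\chi)\le2n$. Passing from $\pi_0$ to $\pi_\kappa$ lowers $\mathcal R$ by at least $2N\kappa/n$. It therefore lowers $\xi'$ by at least $2N\kappa/(4n^3)=\eta/4$.

The formula for $\xi'$ is smooth on a neighbourhood of the compact set $\xi\in[4N/n,1]$, $Z/X\in[0,1]$, $\pi=\pi_0$. So passing from $\pi_\kappa$ to $\pi$, with the accompanying change in $\theta$, alters this estimate by $O(\rho\kappa)=o(1)\eta$. Thus $\xi'\le\xi-\eta/5$, that is, $x'\ge x+1/5$. This completes the proof of Proposition 3.1. ∎
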